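\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Ho}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Finite-time singularities for surface diffusion with elasticity]{Finite-time singularities for the surface diffusion flow of stressed solids and epitaxially strained films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Asaro--Tiller--Grinfeld instability produces singularities in finite time. We consider the periodic free surface of a prestressed, linearly elastic solid in plane strain, moving by surface diffusion with isotropic surface tension. There is no curvature regularization, no small slope approximation, and no graph constraint. If the elastic energy released by the initial shape exceeds its surface energy, then in finite time the curvature blows up or the surface touches itself. The criterion holds for every non-flat shape under a large enough stress and, at any given stress, for suitable graphs of arbitrarily small slope. The main tools are a virial inequality and a scale-critical estimate for the stress along an arbitrary embedded curve.
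\end{abstract}

\maketitle

\section{Introduction}

The flat surface of a stressed solid is unstable. By moving material from the valleys of a corrugation to its crests, the solid releases elastic energy, and for long waves this gain exceeds the cost in surface energy. The mechanism was found by {\sc Asaro and Tiller} \cite{AT} and by {\sc Grinfeld} \cite{Gr}. It is the basic example of a stress driven rearrangement instability, and it is responsible for the roughening of epitaxially strained films.

The static theory is well developed. Equilibria were constructed in the plane in \cite{BC, FFLM07}, and in three-dimensional linear elasticity by {\sc Crismale and Friedrich} \cite{CF}. In these works smooth shapes do not suffice: the energy has to be relaxed to include cusps and cracks, the latter being counted twice in the surface term. This raises the question whether a solid that starts from a smooth, almost flat shape is actually driven out of the smooth class.

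The standard evolution law is surface diffusion,
\begin{equation}\label{eq:flow}
V=\partial_s^2\,(\gamma\kappa+W)\qquad\text{on }\Gamma_t .
\end{equation}
Here $V$ is the normal velocity of the free surface $\Gamma_t$, $\kappa$ its curvature, $\gamma$ the surface tension, and $W$ the trace of the elastic energy density at equilibrium. Since the work of {\sc Yang and Srolovitz} \cite{YS}, {\sc Chiu and Gao} \cite{CG}, and {\sc Spencer and Meiron} \cite{SM}, it has been expected that the instability does not saturate, and that grooves sharpen into cusps in finite time; see also \cite{XE}.

The rigorous results on \eqref{eq:flow} concern short times or stable regimes. Short time existence was proved with a curvature regularization in \cite{FFLM12, FFLM15}. {\sc Fusco, Julin, and Morini} \cite{FJM18, FJM20} removed the regularization and obtained global existence near strictly stable equilibria. Blow-up has been studied for a reduced thin film equation in \cite{BDHL}. Without elasticity, singularities are known for special initial shapes, see \cite{Chou, GI} for curves and \cite{Wh} for surfaces, whereas graphs of small slope exist for all times \cite{KL}. To our knowledge, it was not known whether any solution of \eqref{eq:flow} with an initial datum of small slope has a finite lifespan.

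In this paper we give a general criterion for this to happen. The solid $\Omega$ is horizontally periodic with period $\ell$, it extends to infinite depth, and it is subject to a horizontal stress whose energy density is $W_0$. The flow decreases
\[
F(\Omega)=\gamma\,\Ho(\Gamma)-R(\Omega),
\]
where $R(\Omega)\ge0$ is the elastic energy released per period with respect to the flat configuration. Our results are the following.

\textbf{(a) Finite-time singularities}: If $F(\Omega_0)<0$, then in finite time the curvature blows up or the surface touches itself (Theorem~\ref{thm:main}). The curves are allowed to overturn, so the conclusion does not merely express the loss of a graph parametrization.

\textbf{(b) Data of negative energy}: Every non-flat shape has negative energy if the stress is large enough. For any given stress there are graphs of negative energy and long period whose slope, together with any finite number of its derivatives, is arbitrarily small. For a given period, sets of negative energy exist if and only if $\ell W_0>2\gamma$, which is Griffith's criterion for a periodic array of deep cracks (Corollary~\ref{cor:data}). For comparison, the flat surface is linearly unstable if $\ell W_0>\frac\pi2\gamma$.

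\textbf{(c) Films and three dimensions}: The result applies to a strained film on a substrate with the same elastic constants, with a bound on the lifespan independent of the thickness. It also provides singular solutions of the three-dimensional problem (Remark~\ref{rem:films}).

We do not decide which of the two alternatives in (a) occurs. In particular, we do not prove that the first singularity is the cusp seen in computations. In three dimensions we only treat surfaces that are invariant in one direction.

The proof has three parts.

\textbf{(1)} Stretching the solid vertically leads to a virial inequality, which shows that there are no equilibria of negative energy. This is in the spirit of {\sc Levine} \cite{Lev} and {\sc Glassey} \cite{Gl}, but here it does not imply blow-up. The energy is only linear in the depth of a groove, so the inequality is compatible with a groove that advances forever at constant speed, a scenario discussed in \cite{BS}.

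\textbf{(2)} To exclude this, we look at the material left behind by the groove. By Saint-Venant's principle it carries exponentially little elastic energy. This alone does not make $W$ negligible in \eqref{eq:flow}, since the surface could have arbitrarily sharp notches and thin ligaments. We prove that in this region $\|\partial_sW\|_{L^2}$ is a small fraction of $\gamma\|\partial_s\kappa\|_{L^2}$, whatever the geometry. The estimate is critical: at the tip of a notch, $W$ and $\kappa$ scale in the same way. It rests on the sharp decay of the elastic energy near a connected boundary. For the biharmonic equation, decay estimates of this kind go back to \cite{KKLO}; see \cite{LLN} for a recent monotonicity formula for connected cracks. We give a short proof by a weighted identity of the type used in \cite{MM}.

\textbf{(3)} The unloaded columns between the grooves therefore retract under surface tension, like the film edges in \cite{WVMD}. By embeddedness and periodicity their curvature cannot be close to a constant, so a localized length decreases at a definite rate. By conservation of mass the columns cannot withdraw from the region where this length is measured. Hence this stage lasts only a finite time.

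Section~\ref{sec:results} contains the setting and the main results. In Section~\ref{sec:prel} we prove the virial inequality and the Saint-Venant estimate. Section~\ref{sec:unloaded} deals with the unloaded region, and Section~\ref{sec:proofs} with the proofs of the main results. Local existence and continuation are treated in the appendix.

\section{Setting of the problem and statement of the main results}\label{sec:results}

\subsection{The energy and the flow}
Let $\ell,\gamma>0$ and $\Cyl:=(\R/\ell\Z)\times\R$. We call $\Omega\subset\Cyl$ \emph{admissible} if it is the open region below a smooth, simple, closed, non-contractible curve $\Gamma$. We denote by $\nu$ the outer unit normal, by $s$ the arclength, by $\tau$ the unit tangent, and by $\kappa$ the curvature, so that $\nu_s=\kappa\tau$ and $\tau_s=-\kappa\nu$.

The elastic energy density is $f(\xi)=\frac12\C\xi:\xi$, where $\C$ is isotropic and positive definite on symmetric matrices. Equivalently,
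\begin{equation}\label{eq:hooke}
\C^{-1}\sigma=Y^{-1}(\sigma-\beta\cof\sigma),\qquad Y>0,\quad|\beta|<1 .
\end{equation}
Given $\sigma_0\ne0$, the flat configuration has the stress $\sigma_0\,e_1\otimes e_1$, the diagonal strain $E_0:=\C^{-1}(\sigma_0\,e_1\otimes e_1)$, and the energy density $W_0:=f(E_0)=\sigma_0^2/(2Y)$. With $e(v):=\frac12(\nabla v+\nabla v^T)$, the \emph{released elastic energy} is
\begin{equation}\label{eq:R}
R(\Omega):=-\min\Big\{\int_\Omega f(e(v))\dx+\sigma_0\int_\Gamma v_1\nu_1\ds\ \colon\ v\in H^1_{\rm loc}(\overline\Omega;\R^2),\ e(v)\in L^2(\Omega)\Big\}.
\end{equation}
If $\nabla v$ decays exponentially as $x_2\to-\infty$, the expression in braces equals $\int_\Omega(f(E_0+e(v))-W_0)\dx$. The minimizer $v$ is unique up to constants, and we put
\[
u:=E_0x+v,\qquad\sigma:=\C e(u),\qquad W:=f(e(u)),\qquad F(\Omega):=\gamma\,\Ho(\Gamma)-R(\Omega).
\]
A \emph{classical solution} on $[0,T)$ is a smooth family $(\Omega_t)_{0\le t<T}$ of admissible sets whose outer normal velocity satisfies \eqref{eq:flow}.

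\begin{proposition}[Maximal solutions]\label{prop:max}
For every admissible $\Omega_0$ there is a unique maximal classical solution, defined on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, then at least one of the following holds:
\begin{itemize}
\item[(i)] \emph{(Curvature blow-up)} $\limsup_{t\to T_{\max}}\|\kappa\|_{L^\infty(\Gamma_t)}=\infty$.
\item[(ii)] \emph{(Self-contact)} Along a sequence $t_n\to T_{\max}$, the constant speed parametrizations of $\Gamma_{t_n}$ converge in $C^1$ to an immersed closed curve which is not embedded.
\end{itemize}
\end{proposition}

The proof is given in Appendix~\ref{sec:app}.

\subsection{Formation of singularities}
Our main result is the following.

\begin{theorem}[Finite-time singularities]\label{thm:main}
Let $\Omega_0$ be admissible with $F(\Omega_0)<0$. Then
\[
T_{\max}\le C\Big(\Ho(\Gamma_0)+\frac1{|F(\Omega_0)|}\Big),
\]
where $C$ depends only on $\ell$, $\gamma$, $\sigma_0$, and $\C$. In particular, curvature blow-up or self-contact occurs in finite time.
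\end{theorem}

\begin{corollary}[Data of negative energy]\label{cor:data}
Let $\gamma$ and $\C$ be given.
\begin{itemize}
\item[(i)] For every admissible $\Omega_0$ whose boundary is not flat, there is $\sigma_*>0$ such that $T_{\max}<\infty$ whenever $|\sigma_0|>\sigma_*$.
\item[(ii)] For every $\sigma_0\neq0$, $k\in\mathbb N$, and $\eps>0$, there are $\ell>0$ and a smooth $\ell$-periodic function $h_0$ with $\|h_0'\|_{C^k(\R)}\le\eps$ such that $T_{\max}<\infty$ for $\Omega_0=\{x_2<h_0(x_1)\}$.
\item[(iii)] Admissible sets with $F<0$ exist if and only if $\ell W_0>2\gamma$.
\end{itemize}
\end{corollary}

Both statements are proved in Section~\ref{sec:proofs}.

\begin{remark}[Films and three dimensions]\label{rem:films}
Suppose that $\{x_2<-a\}$ is a substrate with the same tensor $\C$, and that the material above it is a film with a lattice mismatch, as in \cite{FFLM07}. In the flat configuration the substrate is free of stress and the film has a uniform stress $\sigma_0\,e_1\otimes e_1$. As long as $\Gamma_t\subset\{x_2>-a\}$, the correction $v$ is again the minimizer in \eqref{eq:R}, so the flow is the same. Theorem~\ref{thm:main} thus bounds the lifespan independently of $a$, with contact between the surface and the substrate as a third alternative.

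Similarly, $\Omega_t\times\R$ moves by surface diffusion in three-dimensional isotropic elasticity under the prestress $\sigma_0\,e_1\otimes e_1+\sigma_0'\,e_3\otimes e_3$, where $x_3$ is the additional horizontal variable. Indeed, the correction is the plane strain field $v$, and $W$ changes only by a constant.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
After rescaling space, time, and energy, we assume $\ell=\gamma=1$. This replaces $W_0$ by $\ell W_0/\gamma$. Unless stated otherwise, constants $c,C>0$ depend only on $\sigma_0$ and $\C$.

Integrals over $\Gamma$, $\Omega$, and horizontal strips are taken over one period. Balls $B_r(p)$ are balls in $\R^2$, and when they appear, all objects are lifted periodically to the plane. The lift of $\Gamma$ is a connected embedded curve whose two ends go to infinity. A ball of bounded radius covers $\Cyl$ a bounded number of times.

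By a vertical translation we always assume
\begin{equation}\label{eq:mean}
\int_\Gamma x_2\nu_2\ds=0 .
\end{equation}
This condition says that the mean height is zero. It is preserved by the flow, since $\int_\Gamma V\ds=0$. We write
\[
P:=\Ho(\Gamma),\qquad L:=-\min_\Gamma x_2,\qquad\mu:=\kappa+W,\qquad D:=\int_\Gamma\mu_s^2\ds .
\]
By \eqref{eq:mean} and the divergence theorem, $|\Omega\cap\{x_2>-L\}|=L$. Consequently,
\begin{equation}\label{eq:top}
L\ge0,\qquad\max_\Gamma x_2\ge0,\qquad|x_2|\le P/2\ \text{ on }\Gamma,\qquad P\geq 1.
\end{equation}

\subsection{Elastic equilibria}
The minimizer in \eqref{eq:R} exists by Korn's inequality and is smooth up to $\Gamma$. It satisfies $\operatorname{div}\sigma=0$ in $\Omega$ and $\sigma\nu=0$ on $\Gamma$. A Fourier expansion in $x_1$ shows that $\nabla v$ and its derivatives decay exponentially as $x_2\to-\infty$. In particular, $\int_\Omega(W-W_0)\dx=-R$. By minimality, the variation of $v$ does not contribute to the time derivative of this integral. Hence classical solutions satisfy
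\begin{equation}\label{eq:diss}
\frac{\mathrm d}{\mathrm dt}F(\Omega_t)=\int_{\Gamma_t}(\kappa+W-W_0)V\ds=-D .
\end{equation}

The lift of $\Omega$ is simply connected, so $\sigma=\cof\nabla^2\phi$ for an Airy function $\phi$. Since $\sigma\nu=0$, the gradient of $\phi$ is constant on $\Gamma$. We normalize $\phi$ by $\phi=0$ and $\nabla\phi=0$ on $\Gamma$, which makes it unique and hence periodic. By isotropy, $\Delta^2\phi=0$ in $\Omega$. We extend $\phi$ by zero, and obtain a function in $C^{1,1}_{\rm loc}(\Cyl)$ with $|\nabla^2\phi|=|\sigma|$ in $\Omega$.

Testing the equation with $\chi^4\phi$, where $0\le\chi\le1$ is a cut-off function, gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int\chi^4|\nabla^2\phi|^2\dx\le C\int\Big(|\nabla\chi|^2|\nabla\phi|^2+\big(|\nabla\chi|^4+|\nabla^2\chi|^2\big)\phi^2\Big)\dx .
\end{equation}
It also holds separately on each component of $\Omega\cap\{\chi>0\}$.

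\subsection{The virial inequality and Saint-Venant's principle}

\begin{lemma}[Virial inequality]\label{lem:virial}
Every admissible set satisfies
\begin{equation}\label{eq:virial}
R\le W_0L,\qquad\int_\Gamma\mu\,x_2\nu_2\ds\le F .
\end{equation}
In particular, if $F\le0$, then
\begin{equation}\label{eq:negative}
P+|F|\le W_0L,\qquad D\ge F^2P^{-5}.
\end{equation}
\end{lemma}

\begin{proof}
On $S:=\{x_2<-L\}\subset\Omega$ we have $W-W_0=f(e(v))+\sigma_0\partial_1v_1$, and so $\int_S(W-W_0)\dx\ge0$. As $W\ge0$ and $|\Omega\setminus S|=L$, we get $-R\ge-W_0L$.

Consider the periodic vector field $J:=(W-W_0)e_2-\sigma\,\partial_2u$, which is, up to a constant, a row of Eshelby's tensor \cite{Esh}. It is divergence free, $J\cdot\nu=(W-W_0)\nu_2$ on $\Gamma$, and $J_2$ decays exponentially. By \eqref{eq:mean} and the divergence theorem for $x_2J$,
\[
\int_\Gamma W x_2\nu_2\ds=\int_\Omega J_2\dx=-R-\int_\Omega\sigma e_2\cdot\partial_2u\dx .
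\]
We write $\partial_2u=2e(u)e_2-\nabla u_2$. Since $u_2$ is periodic and $\sigma e_2$ decays exponentially, the equilibrium equations give $\int_\Omega\sigma e_2\cdot\nabla u_2\dx=0$. By \eqref{eq:hooke},
\[
Y\,\sigma e_2\cdot e(u)e_2=|\sigma e_2|^2-\beta\det\sigma .
\]
The function $\det\sigma=\partial_1(\partial_1\phi\,\partial_{22}\phi)-\partial_2(\partial_1\phi\,\partial_{12}\phi)$ has integral zero, because $\nabla\phi=0$ on $\Gamma$. Therefore
\[
\int_\Gamma W x_2\nu_2\ds=-R-\frac2Y\int_\Omega|\sigma e_2|^2\dx\le-R .
\]
Together with $\int_\Gamma\kappa\,x_2\nu_2\ds=\int_\Gamma\tau_2^2\ds\le P$, this proves \eqref{eq:virial}.

If $F\le0$, then $P+|F|=R\le W_0L$. By \eqref{eq:mean} we may subtract a constant from $\mu$ in \eqref{eq:virial}, and \eqref{eq:top} yields $|F|\le P^2\operatorname{osc}_\Gamma\mu\le P^{5/2}D^{1/2}$.
\end{proof}

The next lemma is a version of the classical energy decay estimate of \cite{Tou}.

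\begin{lemma}[Saint-Venant's principle]\label{lem:SV}
For every admissible set and every $z\ge-2$,
\[
\int_{\{x_2>-L+z\}}|\nabla^2\phi|^2\dx\le Ce^{-cz}.
\]
\end{lemma}

\begin{proof}
For $y\ge-L$, the circle $\{x_2=y\}$ contains a point outside $\Omega$, where $\phi$ and $\nabla\phi$ vanish. Poincar\'e's inequality on these circles gives
\begin{equation}\label{eq:poinc}
\int_{\{y<x_2<y+1\}}(\phi^2+|\nabla\phi|^2)\dx\le C\int_{\{y<x_2<y+1\}}|\nabla^2\phi|^2\dx\qquad\text{for }y\ge-L .
\end{equation}
Let $E(y):=\int_{\{x_2>y\}}|\nabla^2\phi|^2\dx$. By \eqref{eq:cacc} and \eqref{eq:poinc}, $E(y+1)\le C(E(y)-E(y+1))$ for $y\geq -L$. This implies exponential decay, and it remains to show $E(-L-2)\le C$.

Fix a smooth $g_0$ with $g_0=0$ on $[0,\infty)$ and $g_0''=\sigma_0$ on $(-\infty,-1]$. Let $g(x_2):=g_0(x_2+L)$ and $\psi:=\phi-g$. Then $\psi$ and $\nabla\psi$ vanish on $\Gamma$, while $\nabla^2\psi$ and $\nabla^3\psi$ decay exponentially. As $\Delta^2\psi=-g''''$ in $\Omega$,
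\[
\|\nabla^2\psi\|_{L^2(\Cyl)}^2=-\int_\Omega g''''\psi\dx\le C\|\psi\|_{L^2(\{-L-1<x_2<-L\})}\le C\|\nabla^2\psi\|_{L^2(\Cyl)} .
\]
In the last step we used \eqref{eq:poinc} for $y=-L$ and Poincar\'e's inequality on $\{|x_2+L|<1\}$. Hence $\|\nabla^2\psi\|_{L^2(\Cyl)}\le C$, and the claim follows.
\end{proof}

\section{The unloaded region above a deep groove}\label{sec:unloaded}

In this section $\Omega$ is a fixed admissible set. Choose a smooth $\bar\zeta\colon\R\to[0,1]$ with $\bar\zeta=0$ on $(-\infty,-2]$ and $\bar\zeta=1$ on $[-1,\infty)$. For $Z\ge1$ let
\[
\zeta_Z(x):=\bar\zeta(x_2/Z),\qquad K_Z:=\int_\Gamma\zeta_Z^6\,\kappa_s^2\ds .
\]
We show that far above the deepest point the surface is far from equilibrium, and that the elastic term cannot compensate for this.

\begin{proposition}[Estimates in the unloaded region]\label{prop:unloaded}
There are $Z_0\ge1$ and $c_1>0$, depending only on $\sigma_0$ and $\C$, such that $F\le0$, $Z\ge Z_0$, and $L\ge4Z$ imply
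\[
{\rm(i)}\ \ K_Z\ge c_1,\qquad{\rm(ii)}\ \ \zeta_Z^2|\kappa|\le CK_Z^{1/2}\ \text{ on }\Gamma,\qquad{\rm(iii)}\ \int_\Gamma\zeta_Z^6\,W_s^2\ds\le\tfrac14K_Z .
\]
\end{proposition}

The proof uses three lemmas, which hold for every admissible set. The first expresses that an embedded curve cannot keep following a circle.

\begin{lemma}\label{lem:spiral}
There is an absolute constant $c_0>0$ such that, for every $p\in\Gamma$ with $k:=|\kappa(p)|>0$,
\[
\int_{\Gamma\cap B_{30/k}(p)}\kappa_s^2\ds\ge c_0k^3 .
\]
\end{lemma}

\begin{lemma}\label{lem:morrey}
For every $p\in\Gamma$ and $0<r\le1$,
\[
\int_{B_r(p)}|\nabla^2\phi|^2\dx\le Cr\int_{B_1(p)}|\nabla^2\phi|^2\dx .
\]
\end{lemma}

\begin{lemma}\label{lem:trace}
Let $\zeta\colon\Cyl\to[0,1]$ be $1$-Lipschitz and let $\eps>0$. Suppose that $\int_{B_r(p)}|\nabla^2\phi|^2\dx\le\eps r$ for all $p\in\Gamma$ and $0<r\le\zeta(p)$. Then
\[
\int_\Gamma\zeta^6W_s^2\ds\le C\eps^2\Big(\int_\Gamma\zeta^6\kappa_s^2\ds+P\Big).
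\]
\end{lemma}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:unloaded}]
We write $\zeta=\zeta_Z$ and $K=K_Z$, and take $Z_0\ge120$ so large that $|\nabla\zeta|\le1/60$.

\emph{Proof of (i).} Let $p$ be a highest point of $\Gamma$. By \eqref{eq:top}, $p_2\ge0$, so $\zeta=1$ on $B_{120}(p)$. If $|\kappa(p)|\ge1/4$, the claim follows from Lemma~\ref{lem:spiral}.

Suppose that $|\kappa(p)|<1/4$ and that $K$ is smaller than a suitable absolute constant. Then $|\kappa|\le1/2$ on the arc of the lifted curve with midpoint $p$ and length $4$. The tangent at $p$ is horizontal, so this arc contains the graph of a function $h$ over $[p_1-1,p_1+1]$, which is maximal at $p_1$. The function $h(\cdot+1)-h$ is nonnegative at $p_1-1$ and nonpositive at $p_1$, and thus has a zero. Two different points of the arc then have the same projection to $\Cyl$. As $\Gamma$ is simple, the arc covers all of $\Gamma$. This gives $L\le2$, a contradiction.

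\emph{Proof of (ii).} Let $p\in\Gamma$ and $k=|\kappa(p)|$. If $k\zeta(p)\le1$, the claim follows from (i). Otherwise $30/k\le30\zeta(p)$, so $\zeta\ge\zeta(p)/2$ on $B_{30/k}(p)$. Lemma~\ref{lem:spiral} gives $\zeta(p)^6k^3\le CK$, and $K^{1/3}\le CK^{1/2}$ by (i).

\emph{Proof of (iii).} If $\zeta(p)>0$, then $B_1(p)\subset\{x_2>-L/2-1\}$. By Lemmas~\ref{lem:SV} and \ref{lem:morrey}, the assumption of Lemma~\ref{lem:trace} holds with $\eps=Ce^{-cL}$. Using \eqref{eq:negative} and (i), we obtain
\[
\int_\Gamma\zeta^6W_s^2\ds\le Ce^{-2cL}(K+W_0L)\le Ce^{-2cL}(1+L)K .
\]
Since $L\ge4Z_0$, it suffices to increase $Z_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spiral}]
We only use that the lifted curve is embedded and that both of its ends go to infinity. By scaling, $k=1$. We place the origin at the center of the osculating circle at $p$. Let $x(s)$ be an arclength parametrization with $x(0)=p$ and $x'=(\cos\theta,\sin\theta)$, oriented so that $\theta'(0)=1$. Let $n:=(\sin\theta,-\cos\theta)$, and let $H:=x\cdot n$ be the support function.

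Suppose that $\int_{\Gamma\cap B_{30}(p)}\kappa_s^2\ds\le\delta^2$ with $\delta$ small. Let $I$ be the component of $\{s\colon\theta'(s)>1/2,\ |x(s)|<2\}$ containing $0$. For $s\in I$, let $\rho=1/\theta'(s)<2$ be the radius and $z$ the center of the osculating circle at $x(s)$. The arc $\{x(s')\colon|s'-s|\le10\rho\}$ lies in $B_{30}(p)$, so on it $|\theta'(s')-\theta'(s)|\le\sqrt{20}\,\delta\le9\delta/\rho$. Hence this arc follows the osculating circle, with an error $C\delta\rho$ in the position and $C\delta$ in the angle. It contains unique parameters $s^\pm$ with $\theta(s^\pm)=\theta(s)\pm2\pi$. They depend continuously on $s$, and $|x(s^\pm)-x(s)|\le C\delta\rho$.

We claim that $H(s^+)\ne H(s)$. Otherwise the tangent lines at $x(s)$ and $x(s^+)$ coincide. The two arcs of length $\rho$ centered at these points are then graphs over this line, lying on the same side of it. Each graph is defined on the segment between $x(s)$ and $x(s^+)$, and touches the line at its own end of this segment. So the two arcs intersect, which is impossible.

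Thus $H(s^+)-H(s)$ has a constant sign on $I$. Since $0^-\in I$, the value $H(0)$ lies strictly between $H(0^-)$ and $H(0^+)$. After reflecting the curve and reversing its orientation if necessary, we have $H(s^+)<H(s)$ on $I$. As $H\le1+C\delta$ on $[0,0^+]$, it follows turn by turn that $H\le1+C\delta$ on $[0,s^+]$ for all $s\in I$ with $s\ge0$.

On $[s,s^+]$ we have $|H-z\cdot n-\rho|\le C\delta$, and $n$ takes every direction. Therefore $|z|+\rho\le1+C\delta$, which gives $\theta'(s)\ge3/4$ and $|x(s)|\le3/2$ for small $\delta$. Consequently $I\supset[0,\infty)$, and one end of the curve is bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:morrey}]
Let $p=0$. We write $x=e^y(\cos\omega,\sin\omega)$ and $\phi=e^{3y/2}w(y,\omega)$. Then
\[
e^{5y/2}\Delta^2\phi=\big((\partial_y+\tfrac32)^2+\partial_\omega^2\big)\big((\partial_y-\tfrac12)^2+\partial_\omega^2\big)w .
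\]
For $g\in C_c^\infty(\R)$, integration by parts shows that $\int\Delta\phi\,\Delta\big(g(\log|x|)\,\phi/|x|\big)\dx$ equals
\begin{equation}\label{eq:weighted}
\begin{split}
\iint\Big[\,&g\big(w_{yy}^2+2w_{y\omega}^2+\tfrac12w_y^2\big)+g\big(w_{\omega\omega}^2-\tfrac52w_\omega^2+\tfrac9{16}w^2\big)+(3g'-2g'')\,w_y^2\\
&+(g'-g'')\,w_\omega^2+\big(\tfrac34g'-\tfrac14g''-g'''+\tfrac12g''''\big)w^2\Big]\,\mathrm d\omega\,\mathrm dy .
\end{split}
\end{equation}
This identity holds for smooth functions, and by density for all $\phi\in H^2_{\rm loc}$. For the Airy function, \eqref{eq:weighted} therefore vanishes. Since $\phi\in C^{1,1}_{\rm loc}$ vanishes at $0$ together with its gradient, $w$ and its derivatives up to order two are $O(e^{y/2})$ as $y\to-\infty$. Hence \eqref{eq:weighted} also vanishes if $g$ is supported in $(-\infty,0]$ and is bounded together with its derivatives.

Every circle centered at $0$ meets $\Gamma$. So for every $y$ there is $\omega_0$ with $w=w_\omega=0$ at $(y,\omega_0)$. On $(\omega_0,\omega_0+2\pi)$ we expand $w=\sum_ja_je^{ij\omega}$ in the orthogonal basis with $j\in\Z+\frac12$. The series can be differentiated twice in $L^2$, as the boundary terms vanish. Thus
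\begin{equation}\label{eq:halfint}
\int\big(w_{\omega\omega}^2-\tfrac52w_\omega^2+\tfrac9{16}w^2\big)\,\mathrm d\omega=2\pi\sum_{j\in\Z+1/2}\big(j^2-\tfrac14\big)\big(j^2-\tfrac94\big)|a_j|^2\ge0 .
\end{equation}

Given $y_0\le-1$, let $G(y):=(1+e^{-(y-y_0)/2})^{-1}$. From $G'=\frac12G(1-G)$ we get $|G''|\le\frac12G'$, $|G'''|\le\frac14G'$, and $|G''''|\le\frac14G'$. We take $g=\chi G$, where $\chi$ is a fixed cut-off function with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. For $y\le-1$, each of the last three coefficients in \eqref{eq:weighted} is at least $\frac14G'$. By Poincar\'e's inequality on circles, the contribution of $\{-1<y<0\}$ is bounded in absolute value by $C\int_{B_1}|\nabla^2\phi|^2\dx$, uniformly in $y_0$. Since $G,G'\ge c$ on $(y_0-1,y_0)$, we conclude from \eqref{eq:halfint} that
\[
\|w\|^2_{H^2(\{y_0-1<y<y_0\})}\le C\int_{B_1}|\nabla^2\phi|^2\dx .
\]
For $r=e^{y_0}$ this implies $\int_{B_r\setminus B_{r/e}}|\nabla^2\phi|^2\dx\le Cr\int_{B_1}|\nabla^2\phi|^2\dx$. Summing over annuli proves the lemma for $r\le1/e$, and the remaining case is trivial.
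\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $m$ be the measure $\kappa_s^2\ds$ on $\Gamma$.

\emph{Step 1: An estimate at one scale.} We show that there is an absolute constant $\vartheta\in(0,1)$ such that $p\in\Gamma$ and $r^3m(B_r(p))\le1$ imply
\begin{equation}\label{eq:onescale}
\int_{\Gamma\cap B_{\vartheta r}(p)}W_s^2\ds\le Cr^{-5}\Big(\int_{B_r(p)}|\nabla^2\phi|^2\dx\Big)^2 .
\end{equation}
By Lemma~\ref{lem:spiral}, $|\kappa|\le\max\{60,c_0^{-1/3}\}/r$ on $\Gamma\cap B_{r/2}(p)$. We replace $r$ by a small fixed multiple of it, rescale, and rotate. We may then assume that $p=0$, that $r=1$, that the tangent at $0$ is horizontal, and that $m(B_1)\le1$ and $|\kappa|\le\delta$ in $B_1$. Here $\delta$ is a small absolute constant.

Each point of $\Gamma\cap B_{8\delta}$ is the midpoint of an arc of length one in $B_1$, along which the tangent turns by at most $\delta$. This arc cannot cross the arc through $0$ transversally, so its slope is $O(\delta)$. Hence $\Gamma\cap B_{8\delta}$ is covered by finitely many graphs $g_1<\dots<g_N$ over $(-\frac14,\frac14)$, contained in $\Gamma$, with
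\[
|g_i'|\le\tfrac1{10},\qquad|g_i''|\le1,\qquad[g_i'']_{C^{0,1/2}}\le C .
\]
We have no bound on $N$ or on the distances between the graphs. Put $g_0=-\infty$ and $g_{N+1}=+\infty$. Let $E_i$ be the integral of $|\nabla^2\phi|^2$ over the part of $B_{8\delta}$ between $g_{i-1}$ and $g_{i+1}$. It suffices to prove
\begin{equation}\label{eq:sheet}
|W_s(q)|\le CE_i\qquad\text{for all }q=(q_1,g_i(q_1))\in B_\delta,
\end{equation}
because $\sum_iE_i^2\le(2\int_{B_1}|\nabla^2\phi|^2\dx)^2$.

By symmetry, suppose that $\Omega$ lies above $g_i$ near $q$. Let $b:=g_{i+1}-g_i$ and $d:=\frac12\min\{b(q_1),\delta\}$. The set $U:=\{|x_1-q_1|<d,\ 0<x_2-g_i(x_1)<d\}$ lies below $g_{i+1}$ and is contained in $\Omega$. Korn's inequality on $U$ and the Schauder estimates for the traction problem \cite{ADN} give
\begin{equation}\label{eq:schauder}
d^2|\sigma(q)|^2+d^4|\nabla\sigma(q)|^2\le C\int_U|\nabla^2\phi|^2\dx .
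\end{equation}
Since $|W_s|\le C|\sigma||\nabla\sigma|$, estimate \eqref{eq:sheet} follows once we show
\begin{equation}\label{eq:thin}
\int_U|\nabla^2\phi|^2\dx\le Cd^3E_i .
\end{equation}

This is clear if $b(q_1)\ge\delta$. Otherwise, for $\rho\le\delta$ the channel $T_\rho:=\{|x_1-q_1|<\rho,\ g_i<x_2<g_{i+1}\}$ is contained in $\Omega\cap B_{8\delta}$. As $b>0$ and $|b''|\le2$, we have
\[
b(x_1)\le b(x_1)+b(2q_1-x_1)\le4d+2|x_1-q_1|^2 .
\]
So the width of $T_{2\rho}$ is at most $\lambda\rho$, where $\lambda:=4d/\rho+8\rho$. We apply \eqref{eq:cacc} in $T_{2\rho}$ with a cut-off function depending on $x_1$, and Poincar\'e's inequality on vertical segments. This gives
\[
\int_{T_\rho}|\nabla^2\phi|^2\dx\le C(\lambda^2+\lambda^4)\int_{T_{2\rho}}|\nabla^2\phi|^2\dx\le\frac18\int_{T_{2\rho}}|\nabla^2\phi|^2\dx
\]
whenever $Ad\le\rho\le1/A$, for a large absolute constant $A\ge2/\delta$. Iterating, and using $U\subset T_d$, we obtain \eqref{eq:thin}. (If $Ad>1/A$, then \eqref{eq:thin} is again trivial.)

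\emph{Step 2: Summation.} For $p\in\Gamma$ with $\zeta(p)>0$, let $r(p)$ be the largest dyadic number $r\le\zeta(p)/8$ with $r^3m(B_r(p))\le1$. For each dyadic $r$, let $\mathcal N_r$ be a maximal $\vartheta r$-separated subset of $\{p\in\Gamma\colon r(p)=r\}\subset\Cyl$. By \eqref{eq:onescale} and the assumption,
\[
\int_\Gamma\zeta^6W_s^2\ds\le C\eps^2\sum_r\sum_{p\in\mathcal N_r}\zeta(p)^6r^{-3}.
\]
Since $\#\mathcal N_r\le CP/r$, the points with $\zeta(p)<16r$ contribute at most $CP\sum_rr^2\le CP$ to the double sum.

For the other points, the maximality of $r$ gives $8r^3m(B_{2r}(p))>1$. Thus there is a half-open dyadic square $Q$ of side $r_Q=r$, meeting $B_{2r}(p)$, such that
\begin{equation}\label{eq:heavy}
r_Q^3\,m(Q)>1/200 .
\end{equation}
On $Q$ we have $\zeta\ge\zeta(p)/2$, and each square is associated with a bounded number of points. Hence these points contribute at most
\[
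C\sum_Q\frac1{r_Q^3\,m(Q)}\int_Q\zeta^6\,\mathrm dm=C\int\zeta(x)^6\sum_{Q\ni x}\frac1{r_Q^3\,m(Q)}\,\mathrm dm(x),
\]
where the sums run over the dyadic squares satisfying \eqref{eq:heavy}. The quantity $r_Q^3m(Q)$ grows at least by a factor $8$ from a square to its parent. So the inner sum is at most $200\cdot\frac87$, and the proof is complete.
\end{proof}

\section{Formation of singularities}\label{sec:proofs}

\subsection{A localized length}
Let $(\Omega_t)_{0\le t<T}$ be a classical solution with $F(\Omega_0)<0$. By \eqref{eq:diss}, the energy stays negative, so \eqref{eq:negative} holds at all times. We define
\[
X_Z(t):=\int_{\Gamma_t}\zeta_Z^6\ds .
\]

\begin{lemma}\label{lem:local}
There is $c_2>0$ such that $Z\ge Z_0$, $L(t)\ge4Z$, and $X_{2Z}(t)\le c_2Z^2$ imply $X_Z'(t)\le-c_1/4$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_Z$, $K=K_Z$, and $\eta=\zeta^6$, regarded as a function of $x_2$. By \eqref{eq:flow} and an integration by parts,
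\[
X_Z'=\int_\Gamma(\eta\kappa+\eta'\nu_2)\mu_{ss}\ds=-\int_\Gamma\eta\kappa_s(\kappa_s+W_s)\ds-\int_\Gamma(2\eta'\kappa\tau_2+\eta''\tau_2\nu_2)\mu_s\ds .
\]
By Proposition~\ref{prop:unloaded}(iii), the first term is at most $-K/2$, and $\|\zeta^3\mu_s\|_{L^2(\Gamma)}\le\frac32K^{1/2}$. By parts (i) and (ii),
\[
|2\eta'\kappa\tau_2+\eta''\tau_2\nu_2|\le C\zeta^3\big(Z^{-1}\zeta^2|\kappa|+Z^{-2}\big)\le C\zeta^3Z^{-1}K^{1/2}.
\]
As $\zeta_{2Z}=1$ on the support of $\zeta$, the Cauchy--Schwarz inequality yields
\[
X_Z'\le-K\Big(\frac12-CZ^{-1}X_{2Z}^{1/2}\Big).
\]
For small $c_2$, the right-hand side is at most $-K/4\le-c_1/4$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=T_{\max}$ and $y(t):=-F(\Omega_t)>0$. We set
\[
A:=4W_0,\qquad Z_1:=\max\big\{Z_0,\ 2A/c_2,\ 2P(0)/A\big\}.
\]
Since $P(0)\ge1$, we have $Z_1\le CP(0)$.

\emph{Step 1: The groove becomes deep and stays deep.} If $L(t)\ge4Z_0$, then Proposition~\ref{prop:unloaded}(i),(iii) gives
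\[
D\ge\int_\Gamma\zeta_{Z_0}^6(\kappa_s+W_s)^2\ds\ge\tfrac14K_{Z_0}\ge\tfrac14c_1 .
\]
If $L(t)<4Z_0$, then \eqref{eq:negative} gives $P\le AZ_0$ and $D\ge(AZ_0)^{-5}y^2$. By \eqref{eq:diss}, there is $c_3>0$ such that
\[
y'\ge c_3\min\{1,y^2\}\qquad\text{on }[0,T).
\]
Hence $y(t)\ge AZ_1$ for $t\ge t_1:=(y(0)^{-1}+AZ_1)/c_3$. Since $y\le W_0L$, we obtain
\begin{equation}\label{eq:deep}
L(t)\ge4Z_1\qquad\text{for all }t\in[t_1,T).
\end{equation}

\emph{Step 2: Length does not accumulate near the top.} We claim that
\begin{equation}\label{eq:length}
X_Z(t)<AZ\qquad\text{for all }t\in[0,T)\text{ and }Z\in\{Z_1,2Z_1,4Z_1,\dots\}.
\end{equation}
This holds at $t=0$ by the choice of $Z_1$. On a compact time interval $P$ is bounded, so only finitely many of these inequalities can fail there. If the claim is false, there is thus a first time $t_*>0$ at which $X_Z(t_*)=AZ$ for one of these $Z$. Then $X_Z'(t_*)\ge0$. On the other hand, by \eqref{eq:negative} and the choice of $Z_1$,
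\[
L(t_*)\ge\frac{P(t_*)}{W_0}\ge\frac{X_Z(t_*)}{W_0}=4Z,\qquad X_{2Z}(t_*)\le2AZ\le c_2Z^2 .
\]
Lemma~\ref{lem:local} gives $X_Z'(t_*)<0$, a contradiction.

\emph{Step 3: Conclusion.} Suppose that $T>t_1$. By \eqref{eq:deep} and \eqref{eq:length}, Lemma~\ref{lem:local} applies with $Z=Z_1$ at every time in $[t_1,T)$. Therefore
\[
0\le X_{Z_1}(t)\le AZ_1-\tfrac14c_1(t-t_1)\qquad\text{for }t\in[t_1,T).
\]
We conclude that $T\le t_1+4AZ_1/c_1\le C(P(0)+y(0)^{-1})$. The last assertion of the theorem follows from Proposition~\ref{prop:max}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
For (i) and (ii) we use the original units. The minimizer in \eqref{eq:R} satisfies $R=\int_\Omega f(e(v))\dx$. If $R=0$, then $\sigma=\sigma_0\,e_1\otimes e_1$, and $\sigma\nu=0$ forces $\Gamma$ to be flat. As $R$ is proportional to $\sigma_0^2$, Theorem~\ref{thm:main} implies (i).

For (ii), choose a nonconstant smooth $1$-periodic function $g$ with $\|g'\|_{C^k}\le\eps$, and let $h_0:=\ell g(\cdot/\ell)$ with $\ell\ge1$. Then $\|h_0'\|_{C^k}\le\eps$. The length of the graph is proportional to $\ell$, while $R>0$ is proportional to $\ell^2$. So $F<0$ for large $\ell$.

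For (iii) we again take $\ell=\gamma=1$. If $W_0\le2$, then $F\ge2L-W_0L\ge0$ by \eqref{eq:top} and \eqref{eq:virial}. Let $W_0>2$. For large $L$, choose a smooth periodic $h\le1$ with mean zero and $h(0)=-L$, which is nondecreasing on $[0,\frac12]$ and nonincreasing on $[\frac12,1]$. Its subgraph $\Omega$ satisfies $P\le2L+3$. The coordinate $x_1\in(0,1)$ is a smooth function on $\Omega\cap\{x_2>-L\}$. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and use
\[
v(x):=-\chi(x_2+L)\,E_0\,(x+Le_2)
\]
as a competitor in \eqref{eq:R}. The strain $E_0+e(v)$ is bounded independently of $L$. It equals $E_0$ for $x_2<1-L$ and vanishes for $x_2>2-L$. Hence $R\ge W_0(L-2)-C$, and $F\le(2-W_0)L+C<0$ for large $L$.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:app}

Short time existence for \eqref{eq:flow} is proved in \cite{FJM18} for bounded elastic bodies. Here we obtain it in our setting from the general theory of quasilinear parabolic equations, and we prove the continuation criterion.

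\begin{proof}[Proof of Proposition~\ref{prop:max}]
\emph{Step 1: Local existence.} We write the curves that are $C^1$-close to a smooth admissible curve $\Gamma_*$ as normal graphs of functions $\rho$. Then \eqref{eq:flow} becomes
\begin{equation}\label{eq:graph}
\partial_t\rho+a(\cdot,\rho,\rho')\,\rho''''=b_1\rho'''+b_2W_\rho''+b_3W_\rho'+b_4 .
\end{equation}
Here $a>0$ is smooth, the $b_i$ are smooth functions of $(\cdot,\rho,\rho',\rho'')$, and $W_\rho$ is the trace of $W$ pulled back to $\Gamma_*$.

We transform the elastic problem to the fixed domain $\Omega_*$ by a diffeomorphism that is affine in $\rho$ and equals the identity away from $\Gamma_*$. By Schauder theory, $\rho\mapsto W_\rho$ is smooth from $C^{k+1,\alpha}$ to $C^{k,\alpha}$ for $k\ge0$ and $0<\alpha<1$. Differentiating the transformed problem twice along the boundary and interpolating the products, we also get
\begin{equation}\label{eq:tame}
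\|W_\rho\|_{C^{2,1/2}}\le C\big(1+\|\rho\|_{C^{3,1/2}}\big),
\end{equation}
where $C$ depends on $\Gamma_*$ and on a bound for $\|\rho\|_{C^{1,1/2}}$.

Fix $q>10$, so that $W^{4-4/q,q}(\Gamma_*)$ embeds into $C^{3,1/2}(\Gamma_*)$. The right-hand side of \eqref{eq:graph} is then locally Lipschitz from this trace space to $L^q$, and the leading operator has maximal $L^q$-regularity. Under these conditions, \cite[Theorem~5.1.1]{PS} gives, for every initial value in the trace space, a unique local solution in $W^{1,q}_tL^q_x\cap L^q_tW^{4,q}_x$. Since the right-hand side is of third order, parabolic Schauder estimates show that the solution is smooth for $t>0$, and up to $t=0$ for smooth data. This yields the maximal solution.

\emph{Step 2: Bounded curvature implies bounded length.} Suppose that $T:=T_{\max}<\infty$ and that $|\kappa|\le M$ on $[0,T)$. From now on, constants may depend on $M$.

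The bound for $\sigma(q)$ in \eqref{eq:schauder} and the proof of \eqref{eq:thin} use only a bound on the curvature. Together with Lemma~\ref{lem:SV}, they give $|\sigma|\le C$ on $\Gamma_t$. The function $\Delta\phi$ is harmonic in $\Omega_t$ and tends to $\sigma_0$ at infinite depth, so $|\Delta\phi|\le C$ on $\Cyl$. By the Calder\'on--Zygmund estimate and Lemma~\ref{lem:SV}, $\|\nabla^2\phi\|_{L^8(B_{1/2}(p))}\le C$ for $p\in\Gamma_t$. Hence $\int_{B_r(p)}|\nabla^2\phi|^2\dx\le Cr^{3/2}$ for $r\le\frac12$.

We apply Lemma~\ref{lem:trace} with $\zeta$ equal to a small constant $\delta$ and $\eps=C\delta^{1/2}$. This gives $\int_{\Gamma_t}W_s^2\ds\le\int_{\Gamma_t}\kappa_s^2\ds+CP$, and so
\[
P'=-\int_{\Gamma_t}\kappa_s(\kappa_s+W_s)\ds\le CP .
\]
Thus $P$ is bounded on $[0,T)$. By \eqref{eq:top} and \eqref{eq:virial}, the curves stay in a compact set and $R$ is bounded. In particular, $\int_0^TD\,\mathrm dt<\infty$.

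\emph{Step 3: Continuation.} By Step~2, the constant speed parametrizations of $\Gamma_t$ are bounded in $C^{1,1}$. Suppose that alternative (ii) fails as well. Then all their $C^1$-limits as $t\to T$ are embedded. For $\chi\in C_c^\infty(\Cyl)$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int_{\Omega_t}\chi\dx\Big|=\Big|\int_{\Gamma_t}\mu_s\chi_s\ds\Big|\le\|\nabla\chi\|_\infty(PD)^{1/2},
\]
and the right-hand side is integrable on $(0,T)$. So the limit curve is unique.

Let $\Gamma_*$ be a mollification of the limit curve. For $t$ in some interval $[t_0,T)$, the curves $\Gamma_t$ are normal graphs over $\Gamma_*$. The function $\rho$ is bounded in $C^{1,1}$, and $\rho$ and $\rho'$ are continuous up to $t=T$. Hence in \eqref{eq:graph} the coefficient $a$ is uniformly continuous and bounded below, and the $b_i$ are bounded. The linear $L^q$-estimate and \eqref{eq:tame} give
\[
\|\partial_t\rho\|_{L^q(t_0,t;L^q)}+\|\rho\|_{L^q(t_0,t;W^{4,q})}\le C\big(1+\|\rho\|_{L^q(t_0,t;C^{3,1/2})}\big),
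\]
with $C$ independent of $t<T$. The last term can be absorbed, because $W^{4,q}$ embeds compactly into $C^{3,1/2}$ and $\rho$ is bounded. Therefore $\rho(t)$ converges in $W^{4-4/q,q}$ as $t\to T$. By Step~1 the solution extends beyond $T$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AT} R.~J.~Asaro, W.~A.~Tiller, Interface morphology development during stress corrosion cracking: Part I. Via surface diffusion, \emph{Metall. Trans.} 3 (1972), 1789--1796.

\bibitem{BC} E.~Bonnetier, A.~Chambolle, Computing the equilibrium configuration of epitaxially strained crystalline films, \emph{SIAM J. Appl. Math.} 62 (2002), 1093--1121.

\bibitem{BDHL} M.~Boutat, Y.~D'Angelo, S.~Hilout, V.~Lods, Existence and finite-time blow-up for the solution to a thin-film surface evolution problem, \emph{Asymptot. Anal.} 38 (2004), 93--128.

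\bibitem{BS} E.~A.~Brener, R.~Spatschek, Fast crack propagation by surface diffusion, \emph{Phys. Rev. E} 67 (2003), 016112.

\bibitem{CG} C.-H.~Chiu, H.~Gao, Stress singularities along a cycloid rough surface, \emph{Int. J. Solids Struct.} 30 (1993), 2983--3012.

\bibitem{Chou} K.-S.~Chou, A blow-up criterion for the curve shortening flow by surface diffusion, \emph{Hokkaido Math. J.} 32 (2003), 1--19.

\bibitem{CF} V.~Crismale, M.~Friedrich, Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1041--1098.

\bibitem{Esh} J.~D.~Eshelby, The force on an elastic singularity, \emph{Philos. Trans. Roy. Soc. London A} 244 (1951), 87--112.

\bibitem{FFLM07} I.~Fonseca, N.~Fusco, G.~Leoni, M.~Morini, Equilibrium configurations of epitaxially strained crystalline films: existence and regularity results, \emph{Arch. Ration. Mech. Anal.} 186 (2007), 477--537.

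\bibitem{FFLM12} I.~Fonseca, N.~Fusco, G.~Leoni, M.~Morini, Motion of elastic thin films by anisotropic surface diffusion with curvature regularization, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 425--466.

\bibitem{FFLM15} I.~Fonseca, N.~Fusco, G.~Leoni, M.~Morini, Motion of three-dimensional elastic films by anisotropic surface diffusion with curvature regularization, \emph{Anal. PDE} 8 (2015), 373--423.

\bibitem{FJM18} N.~Fusco, V.~Julin, M.~Morini, The surface diffusion flow with elasticity in the plane, \emph{Comm. Math. Phys.} 362 (2018), 571--607.

\bibitem{FJM20} N.~Fusco, V.~Julin, M.~Morini, The surface diffusion flow with elasticity in three dimensions, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1325--1382.

\bibitem{GI} Y.~Giga, K.~Ito, On pinching of curves moved by surface diffusion, \emph{Commun. Appl. Anal.} 2 (1998), 393--405.

\bibitem{Gl} R.~T.~Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, \emph{J. Math. Phys.} 18 (1977), 1794--1797.

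\bibitem{Gr} M.~A.~Grinfeld, Instability of the separation boundary between a non-hydrostatically stressed elastic body and a melt, \emph{Soviet Phys. Dokl.} 31 (1986), 831--834.

\bibitem{KL} H.~Koch, T.~Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.

\bibitem{KKLO} V.~A.~Kondrat'ev, J.~Kop\'a\v cek, D.~M.~Lekveishvili, O.~A.~Oleinik, Sharp estimates in H\"older spaces and the exact Saint-Venant principle for solutions of the biharmonic equation, \emph{Trudy Mat. Inst. Steklov.} 166 (1984), 91--106.

\bibitem{LLN} C.~Labourie, A.~Lemenant, M.~Nahon, Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula, arXiv:2611.09562.

\bibitem{Lev} H.~A.~Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, \emph{Arch. Ration. Mech. Anal.} 51 (1973), 371--386.

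\bibitem{MM} S.~Mayboroda, V.~Maz'ya, Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation, \emph{Invent. Math.} 175 (2009), 287--334.

\bibitem{PS} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{SM} B.~J.~Spencer, D.~I.~Meiron, Nonlinear evolution of the stress-driven morphological instability in a two-dimensional semi-infinite solid, \emph{Acta Metall. Mater.} 42 (1994), 3629--3641.

\bibitem{Tou} R.~A.~Toupin, Saint-Venant's principle, \emph{Arch. Ration. Mech. Anal.} 18 (1965), 83--96.

\bibitem{Wh} G.~Wheeler, Pinchoff by surface diffusion, arXiv:2608.21882.

\bibitem{WVMD} H.~Wong, P.~W.~Voorhees, M.~J.~Miksis, S.~H.~Davis, Periodic mass shedding of a retracting solid film step, \emph{Acta Mater.} 48 (2000), 1719--1728.

\bibitem{XE} Y.~Xiang, W.~E, Nonlinear evolution equation for the stress-driven morphological instability, \emph{J. Appl. Phys.} 91 (2002), 9414--9422.

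\bibitem{YS} W.~H.~Yang, D.~J.~Srolovitz, Cracklike surface instabilities in stressed solids, \emph{Phys. Rev. Lett.} 71 (1993), 1593--1596.

\end{thebibliography}

\end{document}
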